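\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\diag}{\mathrm{diag}}

\title{Cubic Fourfolds with Order-$7$ Symmetry via Sylow Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of He, Li, Wang and Zheng that lists the automorphism groups of smooth cubic fourfolds with an automorphism of order $7$, together with their equations. Earlier proofs start from the Laza--Zheng classification of symplectic automorphism groups, and so depend on the global Torelli theorem and the Leech lattice. We instead bound the symplectic group with the character of $\bigwedge^3\CC^6$ and count its Sylow $7$-subgroups. The special cubics, including both cubics with $A_7$-symmetry, are then found by hand in a pencil attached to the Fano plane.
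\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\emph{Notation}:
\begin{enumerate}
\item $C_n$ is the cyclic group of order $n$, $F_{21}$ is the nonabelian group of order $21$, and $L_2(7)=\PSL(2,\FF_7)\cong\GL(3,\FF_2)$.
\item $\zeta_n=\exp(2\pi\sqrt{-1}/n)$, $\omega=\zeta_3$ and $\mu_3=\{1,\omega,\omega^2\}$. Scalars are identified with scalar matrices.
\item $Z(F)$ is the projective hypersurface defined by a form $F$.
\item Indices of the variables $x_i$ are read modulo $6$, and those of $z_j$ modulo $7$.
\end{enumerate}

\section{Introduction}

The automorphism group $\Aut(X)$ of a smooth complex cubic fourfold $X$ is finite. The kernel $\Aut^s(X)$ of its action on the line $H^{3,1}(X)$ is called the symplectic automorphism group. Laza--Zheng \cite{LZ22} found all the groups $\Aut^s(X)$ by combining the global Torelli theorem, the description of the image of the period map, and the H\"ohn--Mason list \cite{HM16} of fixed-point sublattices of the Leech lattice. With computer assistance, Koike \cite{Koi25} found the corresponding equations, and Yang--Yu--Zhu \cite{YYZ24} found all groups that act faithfully on some $X$.

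Building on these works, He--Li--Wang--Zheng \cite{HLWZ25} determined $\Aut(X)$ whenever its order is divisible by $7$. Their result has since been extended to other symplectic groups \cite{FWZ26a}, \cite{FZ26}, and then to all smooth cubic fourfolds \cite{FWZ26b}. These extensions also start from \cite{LZ22}, and they use computer algebra. In this paper we prove the theorem of \cite{HLWZ25} without using any of these classifications.

Two families of cubics appear in the statement. The first is $X_{a,b}=Z(F_{a,b})$, where
\[
F_{a,b}=\sum_{i=1}^6x_i^2x_{i+1}+ax_1x_3x_5+bx_2x_4x_6 .
\]
The second, which we call the \emph{Fano pencil}, is spanned by the forms
\[
f_1=\sum_{j=1}^7z_j^3,\qquad f_2=\sum_{j=1}^7z_{j+1}z_{j+2}z_{j+4}
\qquad\text{on}\qquad W=\Big\{z\in\CC^7\ \Big|\ \sum_{j=1}^7 z_j=0\Big\}.
\]
Let $\calF_{F_{21}}$ be the set of isomorphism classes of smooth cubic fourfolds with an automorphism of order $7$, and let $\calF_{L_2(7)}$ be the set of classes of smooth members of the Fano pencil. We will see that $\calF_{F_{21}}$ is an irreducible surface and that $\calF_{L_2(7)}$ is an irreducible curve on it.

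\begin{thm}[{\cite[Theorem 1.2]{HLWZ25}}]\label{thm:main}
Let $X$ be a smooth cubic fourfold with an automorphism of order $7$. Then $X\cong X_{a,b}$ for some $a,b\in\CC$, and $(\Aut^s(X),\Aut(X))$ is one of the following seven pairs, each of which occurs.
\begin{enumerate}[(1)]
\item $(F_{21},F_{21})$. This happens if and only if $a\ne b$ and $X\notin\calF_{L_2(7)}$, hence at a general point of $\calF_{F_{21}}$.
\item $(F_{21},F_{21}\rtimes C_2)$. This happens if and only if $a=b$ and $a^3\notin\{0,\,8,\,(-2\pm\sqrt2)^3\}$. These cubics form a $1$-dimensional family.
\item $(F_{21},F_{21}\rtimes C_6)$. The only such $X$ is the Klein cubic $X_{0,0}$.
\item $(L_2(7),L_2(7))$. This happens exactly at the points of the curve $\calF_{L_2(7)}$ other than the four points in \textup{(5)--(7)}.
\item $(L_2(7),L_2(7)\rtimes C_2)$. There are exactly two such $X$. They have the Galois conjugate equations $f_1\pm\frac{3\sqrt2}{2}f_2$, and they are isomorphic to $X_{a,a}$ with $a=-2\mp\sqrt2$.
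\item $(A_7,A_7)$. The only such $X$ is $X'=Z(F')$, where
\[
F'=x_1^3+x_2^3+x_3^3+\frac{12}{5}x_1x_2x_3+x_1x_4^2+x_2x_5^2+x_3x_6^2+\frac{4\sqrt{15}}{9}x_4x_5x_6 .
\]
\item $(A_7,S_7)$. The only such $X$ is $Z(f_1)\cong X_{2,2}$.
\end{enumerate}
\end{thm}

The special values of $a$ in (2), (5) and (7) are a small addition to the original statement. (The formulas displayed in \cite[Theorem 1.2 (4), (5)]{HLWZ25} omit one monomial of $f_2$, our $z_1z_5z_6$. It is present in \S3.4 of that paper.)

The proof has three steps. In \S\ref{sec:normal} we compute the normalizer of a subgroup of order $7$. In \S\ref{sec:symplectic} we show that $|\Aut^s(X)|$ divides $21\cdot480$. Sylow's theorem then leaves only four possible orders, which gives the order-$7$ case of the Laza--Zheng classification. The Frattini argument recovers the full group in all cases at once:

\begin{prop}[= Propositions \ref{prop:symplectic} and \ref{prop:full}]
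If $X=X_{a,b}$ is smooth, then $\Aut^s(X)$ is $F_{21}$, $L_2(7)$ or $A_7$. Moreover $\Aut(X)=\Aut^s(X)\rtimes C_n$, where $n=1$ if $a\neq b$, $n=2$ if $a=b\ne0$, and $n=6$ if $a=b=0$.
\end{prop}

In \S\ref{sec:full} we write the Fano pencil in two systems of coordinates. The first shows which members have $a=b$. The second shows which members have $A_7$-symmetry, and it produces the equation $F'$. Apart from textbook group theory, we quote only the classical facts listed in \S\ref{sec:prelim}. All calculations are done by hand.

\begin{rmk}
Several ingredients come from earlier work. Lemma \ref{lem:eigen} is a form of the usual smoothness constraint on eigenvalues. Both it and the normal form $F_{a,b}$ go back to \cite{GAL11} and \cite{Fu16}. The normalizer calculation, the $C_6$-action on the $(a,b)$-plane and the method of Lemma \ref{lem:smooth} are adapted from \cite{HLWZ25}. Lemma \ref{lem:nosplit} rests on Harrison's argument \cite{Har75} for the uniqueness of additive splittings, and such splittings were used to restrict automorphisms in \cite{YYZ24}. The divisibility argument in Proposition \ref{prop:symplectic} is Blichfeldt's \cite{Bli04}, and bounding a symplectic group through one character follows Mukai's approach to K3 surfaces \cite{Muk88}. The Fano pencil appears in \cite[\S7.2]{Koi25}. The existence of exactly two cubics with $A_7$-symmetry was first proved in \cite[Theorem 1.8]{LZ22}, and $F'$ was first found in \cite[Theorem 6.14]{YYZ24}. Whatever we need from these sources is proved below.
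\end{rmk}

\section{Preliminary: Linear Automorphisms and Finite Groups}\label{sec:prelim}

\subsection{Linear Automorphisms}
Let $V=\CC^6$, and let $X=Z(F)\subset\PP(V)$ be a smooth cubic fourfold. Put
\[
\Aut(F)=\{g\in\GL(V)\mid F\circ g=F\},\qquad \Aut^s(F)=\Aut(F)\cap\SL(V).
\]
Isomorphisms between smooth cubic fourfolds are linear, and $\Aut(X)$ is finite \cite{MM64}. The line $H^{3,1}(X)$ is spanned by the residue of $\Omega/F^2$, where $\Omega$ is the contraction of $dx_1\wedge\dots\wedge dx_6$ with the Euler field \cite{Gri69}. So $g\in\Aut(F)$ acts on this line by $\det g$, and
\[
\Aut(X)=\Aut(F)/\mu_3,\qquad \Aut^s(X)=\Aut^s(F)/\mu_3 .
\]

\begin{lem}\label{lem:eigen}
Let $g\in\Aut(F)$, and let $m(\lambda)$ be the multiplicity of $\lambda$ as an eigenvalue of $g$. Then $m(\lambda)\le m(\lambda^{-2})$. In particular, $m$ is constant on each cycle of the map $\lambda\mapsto\lambda^{-2}$.
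\end{lem}

\begin{proof}
Write $V_\lambda$ for the eigenspaces of $g$. For $v\in V_\lambda$, the linear form $dF_v$ vanishes on $V_\nu$ unless $\lambda^2\nu=1$. So on $V_\lambda$ the condition $dF_v=0$ amounts to $m(\lambda^{-2})$ homogeneous quadratic equations. Since $X$ is smooth they have no nonzero solution, so their number is at least $\dim V_\lambda$.
\end{proof}

\subsection{Finite Groups}
Besides Sylow's theorems and basic character theory, we use the following facts about a finite group $G$. For the first three, see \cite[I.7.8, IV.2.6, I.17.4]{Hup67}.
\begin{itemize}
\item (Frattini) If $K$ is normal in $G$ and $P$ is a Sylow subgroup of $K$, then $G=K\,N_G(P)$.
\item (Burnside) A Sylow subgroup that is central in its normalizer has a normal complement in $G$.
\item (Gasch\"utz) A central extension of $G$ by $\mu_3$ splits if it splits over a Sylow $3$-subgroup.
\item (H\"older \cite{Hol92}, Miller \cite{Mil22}) A simple group of order $168$ is isomorphic to $L_2(7)$, and a simple group of order $2520$ is isomorphic to $A_7$.
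\end{itemize}

\section{Normal Form for Cubic Fourfolds with Order-$7$ Action}\label{sec:normal}

Let $\tau$ be the cyclic shift $x_i\mapsto x_{i+1}$. For $\varepsilon$ with $\varepsilon^{63}=1$, put
\[
d_\varepsilon=\diag(\varepsilon,\varepsilon^{-2},\varepsilon^4,\varepsilon^{-8},\varepsilon^{16},\varepsilon^{-32}).
\]
These are exactly the diagonal matrices that fix all six monomials $x_i^2x_{i+1}$. Let $g_7=d_{\zeta_7}$, and let $P$ be the group of projective transformations it generates. The group $\langle g_7,\tau^2\rangle\cong F_{21}$ lies in $\SL(V)$ and fixes every $F_{a,b}$. We write $F_{21}$ for this group and for its projective image.

\begin{lem}\label{lem:normalform}
A smooth cubic fourfold with an automorphism of order $7$ is isomorphic to some $X_{a,b}$.
\end{lem}

\begin{proof}
Lift the automorphism to an element of order $7$ of $\Aut(F)$. As $-2$ generates $\FF_7^\times$, Lemma \ref{lem:eigen} shows that all six primitive $7$th roots of unity are eigenvalues. So the lift is $g_7$ in suitable coordinates. The $g_7$-invariant cubic monomials are the $x_i^2x_{i+1}$, $x_1x_3x_5$ and $x_2x_4x_6$. If $x_i^2x_{i+1}$ is missing from $F$, the $i$th coordinate point is singular. Hence all six occur. Their exponent matrix has determinant $63\ne0$, so a diagonal substitution makes their coefficients equal to $1$.
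\end{proof}

Let $C_6$ act on the $(a,b)$-plane through $(a,b)\mapsto(\omega b,\omega a)$. Its element of order $2$ exchanges $a$ and $b$, and its elements of order $3$ fix only the origin. So the stabilizer of $(a,b)$ has order
\[
n(a,b)=\begin{cases}1&\text{if }a\ne b,\\ 2&\text{if }a=b\neq0,\\ 6&\text{if }a=b=0.\end{cases}
\]

\begin{lem}\label{lem:normalizer}
A matrix normalizing $\langle g_7\rangle$ and carrying $F_{a,b}$ to $F_{a',b'}$ exists if and only if $(a,b)$ and $(a',b')$ lie in one $C_6$-orbit. If $X=X_{a,b}$ is smooth, then
\[
N_{\Aut^s(X)}(P)=F_{21},\qquad N_{\Aut(X)}(P)=F_{21}\rtimes C_{n(a,b)} .
\]
\end{lem}

\begin{proof}
Conjugation by $\tau$ generates the automorphism group of $\langle g_7\rangle$, and only diagonal matrices commute with $g_7$. So a matrix as in the statement has the form $\tau^kd_\varepsilon$. Now $\tau$ exchanges $a$ and $b$, while $d_\varepsilon$ multiplies both by $\varepsilon^{21}\in\mu_3$. This proves the first claim.

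An element of $\Aut(F_{a,b})$ whose image normalizes $P$ normalizes $\mu_3\times\langle g_7\rangle$, hence also $\langle g_7\rangle$. So it is some $\tau^kd_\varepsilon$. Since $\det(\tau^kd_\varepsilon)=(-1)^k\varepsilon^{-21}$, the matrices $\tau^kd_\varepsilon$ of determinant $1$ form the group $\mu_3\times F_{21}$. Modulo $\mu_3$, the commuting matrices $\tau^3$ and $d_{\zeta_9}$ generate a complement to $F_{21}$ in the group of all $\tau^kd_\varepsilon$. This complement acts on the plane as the group $C_6$ above, and the second claim follows.
\end{proof}

\begin{lem}\label{lem:smooth}
If $a^3\notin\{1,-27\}$, then $X_{a,a}$ is smooth.
\end{lem}

\begin{proof}
Let $x\ne0$ be a singular point of $F=F_{a,a}$. Put $e_i=x_i^2x_{i+1}$ and $s_i=x_ix_{i+2}x_{i+4}$. The equations $x_i\partial_iF=0$ read
\[
2e_i+e_{i-1}=-as_i .
\]
As a linear system in the $e_i$ this has a unique solution, and $s_{i+2}=s_i$. Hence $e_{i+2}=e_i$, and so $e_1^3=e_1e_3e_5=s_1^2s_2$ and $e_2^3=s_1s_2^2$.

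If $s_1s_2=0$, then all $e_i$ vanish. Choose $i$ with $x_i\ne0$. Then $x_{i-1}=x_{i+1}=0$ and $\partial_{i+1}F=x_i^2\neq0$, a contradiction. So $s_1s_2\ne0$, and $r=e_2/e_1$ satisfies $r^3=s_2/s_1$. The relation $(2e_1+e_2)s_2=(2e_2+e_1)s_1$ becomes $(2+r)r^3=2r+1$, that is, $(r-1)(r+1)^3=0$. Finally $a^3=-(2e_1+e_2)^3/s_1^3=-(2+r)^3r^3$, which is $-27$ or $1$.
\end{proof}

\section{Symplectic Groups of Cubic Fourfolds with Order-$7$ Action}\label{sec:symplectic}

In this section $F=F_{a,b}$ defines a smooth cubic $X$, and $H=\Aut^s(X)$.

\subsection{Elements of Prime Power Order}

\begin{lem}\label{lem:nosplit}
Suppose that $g\in\Aut(F)$ is not the identity and has $1$ as an eigenvalue. Then there is $\lambda\ne1$ such that both $\lambda$ and $\lambda^{-1}$ are eigenvalues of $g$.
\end{lem}

\begin{proof}
Suppose not. Let $V'$ be the fixed space of $g$, and let $V''$ be the sum of its other eigenspaces. No $g$-invariant cubic monomial involves variables from both, so $F$ is the sum of a form on $V'$ and a form on $V''$. Let $\Theta$ be the symmetric trilinear form of $F$. The projection $\pi$ onto $V'$ along $V''$ satisfies
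\begin{equation}\label{eq:center}
\Theta(\pi x,y,z)=\Theta(x,\pi y,z)=\Theta(x,y,\pi z).
\end{equation}
Any two endomorphisms $\pi,\pi'$ with this property commute. Indeed,
\[
\Theta(\pi\pi'x,y,z)=\Theta(x,\pi y,\pi'z)=\Theta(\pi'\pi x,y,z),
\]
and by smoothness $\Theta(v,\cdot,\cdot)=0$ only for $v=0$. So the conjugates of $\pi$ under $\langle g_7\rangle$ commute. They have at most six nonzero joint eigenspaces, and $g_7$ permutes these. Having order $7$, it preserves each of them. Thus $\pi$ commutes with $g_7$ and is diagonal. As $x_i^2x_{i+1}$ occurs in $F$, \eqref{eq:center} shows that consecutive diagonal entries of $\pi$ are equal. So $\pi$ is scalar, although $V'$ and $V''$ are both nonzero.
\end{proof}

The group $\mu_3$ acts trivially on $\bigwedge^3V$, so this space affords a character $\psi$ of $H$ of degree $20$. The value $\psi(g)$ is the coefficient of $t^3$ in $\det(1+tg)$.

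\begin{lem}\label{lem:table}
Let $g\in\Aut^s(F)$ be a nonscalar element whose order $n$ is a prime power. Then $g$ is described by a row of the following table, where $*$ denotes an unspecified coefficient.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|}
\hline
n&\det(1+tg)&\psi(g)\\ \hline
2&(1-t^2)^2(1+t)^2&-4\\
4&(1-t^4)(1-t^2)&0\\
2^k,\ k\ge3&(1-t^4)(1+{*}\,t-t^2)&0\\
3&(1+t^3)(1+{*}\,t+{*}\,t^2+t^3)&2\\
5&(1+t^5)(1+t)&0\\
7&(1+t^7)/(1+t)&-1\\ \hline
\end{array}
\]
In particular, $\Aut^s(F)$ has no element of order $9$.
\end{lem}

\begin{proof}
We use Lemma \ref{lem:eigen} and $\det g=1$ throughout.

If $n=2$, then $m(-1)$ is even and $0<m(-1)\le m(1)$, so $m(-1)=2$.

If $n=4$, the previous case applied to $g^2$ gives $m(\sqrt{-1})+m(-\sqrt{-1})=2$ and $m(1)+m(-1)=4$. Also $m(\pm\sqrt{-1})\le m(-1)\le2$. If one of $\pm\sqrt{-1}$ had multiplicity $2$, we would get $m(-1)=2$ and $\det g=-1$. So both have multiplicity $1$, and $\det g=1$ forces $m(-1)=2$.

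If $n=2^k$ with $k\ge3$, then $g^{(-2)^{k-2}}$ has order $4$, and each of its eigenvalues is an eigenvalue of $g$. So $1-t^4$ divides $\det(1+tg)$.

Now let $n$ be odd. Some eigenvalue has order $n$, and it lies on a cycle of $\lambda\mapsto\lambda^{-2}$ of length $l\le6$. Then $n$ divides $(-2)^l-1$, so $n\in\{3,5,7,9,11\}$.

For $n=5$ and $n=7$ the cycle consists of all primitive $n$th roots of unity, and any remaining eigenvalues equal $1$. For $n=11$ the eigenvalues are $1,\lambda,\lambda^9,\lambda^4,\lambda^3,\lambda^5$ with $\lambda$ of order $11$, which contradicts Lemma \ref{lem:nosplit}.

For $n=3$, apply Lemma \ref{lem:nosplit} to a multiple $\omega^jg$ that has $1$ as an eigenvalue. It shows that $1,\omega,\omega^2$ are all eigenvalues of $g$, so $1+t^3$ divides $\det(1+tg)$.

For $n=9$ the cycle is a coset $\lambda\mu_3$. The other three eigenvalues either form a cycle of the same kind or lie in $\mu_3$. So $g^3$ has at most two distinct eigenvalues, and it is scalar by the case $n=3$. Then the spectrum of $g$ is $\lambda\mu_3$ taken twice, and $\det g=\lambda^6\ne1$, a contradiction.
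\end{proof}

\subsection{Counting Sylow Subgroups}

\begin{prop}\label{prop:symplectic}
The group $H$ is isomorphic to $F_{21}$, $L_2(7)$ or $A_7$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:table}, the only primes that can divide $|H|$ are $2,3,5,7$. On Sylow subgroups for these primes, the respective virtual characters
\[
\psi(\psi+4),\qquad\psi-2,\qquad\psi,\qquad\psi+1
\]
vanish away from the identity. Their values at the identity are $480$, $18$, $20$ and $21$. The average of a virtual character over a group is an integer, so $|H|$ divides $2^5\cdot3^2\cdot5\cdot7=21\cdot 480$.

Thus $P$ is a Sylow $7$-subgroup of $H$. By Lemma \ref{lem:normalizer}, the number of its conjugates is $|H|/21$. This number divides $480$ and is congruent to $1$ modulo $7$, so it is $1$, $8$, $15$ or $120$. Hence
\[
|H|\in\{21,\ 168,\ 315,\ 2520\}.
\]
Assume $H\ne F_{21}$, so that $P$ is not normal in $H$. We show that $H$ is simple. Let $K\ne1$ be a normal subgroup.

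Suppose first that $7\nmid|K|$. For each prime $p$ dividing $|K|$, the number of Sylow $p$-subgroups of $K$ is prime to $7$, so $P$ normalizes one of them, say $Q$. By Lemma \ref{lem:normalizer}, $P$ is its own centralizer in $H$. So $P$ acts freely on $Q\setminus\{1\}$, and $|Q|\equiv1\pmod 7$. As $|Q|$ divides $2^5$, $3^2$ or $5$, we get $|Q|=8$. Hence $|K|=8$, and the seven nontrivial elements of $K$ are conjugate, so they are all involutions. The sum of $\psi$ over $K$ is then $20-28<0$, which is impossible for a character.

So every nontrivial normal subgroup $K$ has order divisible by $7$ and contains $P$. If $N_K(P)=P$, Burnside's theorem gives a normal complement to $P$ in $K$. This complement is characteristic in $K$, hence normal in $H$, hence trivial. Then $P=K$ is normal in $H$, a contradiction. Therefore $N_K(P)=F_{21}$, and the Frattini argument gives $H=KF_{21}=K$.

In a group of order $315$, a Sylow $5$-subgroup is central in its normalizer, because $|\Aut(C_5)|=4$. By Burnside's theorem such a group is not simple. So $H$ is simple of order $168$ or $2520$.
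\end{proof}

\begin{prop}\label{prop:full}
We have $\Aut(X)=H\rtimes C_{n(a,b)}$. Moreover, $X\cong X_{a',b'}$ if and only if $(a',b')$ lies in the $C_6$-orbit of $(a,b)$.
\end{prop}

\begin{proof}
The Frattini argument gives $\Aut(X)=H\,N_{\Aut(X)}(P)$. By Sylow's theorem, a linear equivalence between $F_{a,b}$ and $F_{a',b'}$ can be composed with an element of $\Aut^s(F_{a,b})$ so that it normalizes $\langle g_7\rangle$. Both claims now follow from Lemma \ref{lem:normalizer}.
\end{proof}

In particular $\calF_{F_{21}}=C_6\backslash U$, where $U\subset\CC^2$ is the Zariski open set on which $X_{a,b}$ is smooth. The set $U$ is nonempty by Lemma \ref{lem:smooth}.

\section{Full Automorphism Groups and Their Equations}\label{sec:full}

\subsection{Case $L_2(7)$}
The Fano plane has point set $\ZZ/7\ZZ$ and lines $\{j+1,j+2,j+4\}$. Its collineation group $L\cong L_2(7)$ is simple, so it consists of even permutations. It acts on $W$ with determinant $1$ and fixes $f_1$ and $f_2$. We write the members of the Fano pencil as
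\[
Y_u=Z(f_1+3uf_2)\quad(u\in\CC),\qquad Y_\infty=Z(f_2).
\]

\begin{lem}\label{lem:pencil}
Let $X$ be a smooth cubic fourfold with an embedding $L\hookrightarrow\Aut^s(X)$. Then $X$ is $L$-equivariantly isomorphic to some $Y_u$.
\end{lem}

\begin{proof}
Write $X=Z(F)$. A Sylow $3$-subgroup of $L$ has order $3$, and $\Aut^s(F)$ has no element of order $9$. By Gasch\"utz's theorem, $L$ lifts to $\Aut^s(F)$. Let $\chi$ be the character of $L$ on $V$.

Besides the identity, $L$ has $21,56,42,48$ elements of orders $2,3,4,7$. They fix $3,1,1,0$ points of the Fano plane respectively, and those of order $3$ are all conjugate. By Lemma \ref{lem:table}, $\chi$ takes the values $2,0,-1$ on elements of orders $2,4,7$. Let $c$ be its value on elements of order $3$. Elements of order $7$ fix no nonzero vector, so the sum of $\chi$ over $L$ vanishes. Thus $6+42+56c-48=0$, and $c=0$. So $\chi$ is the number of fixed points minus $1$, and $V\cong W$.

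By averaging, every invariant cubic on $W$ is the restriction of one on $\CC^7$. The group $L$ is transitive on points, on ordered pairs of distinct points, on lines and on triangles. This gives four orbit sums of cubic monomials. On $W$ we have
\begin{equation}\label{eq:newton}
\sum_{j\ne k}z_j^2z_k=-f_1,\qquad \sum_{j<k<l}z_jz_kz_l=\tfrac13f_1 ,
\end{equation}
so all four restrict to combinations of $f_1$ and $f_2$.
\end{proof}

Since $L\subset A_7$, it follows that $\calF_{L_2(7)}$ consists exactly of the cubics whose symplectic group is $L_2(7)$ or $A_7$. Next we locate these cubics in the $(a,b)$-plane.

\begin{lem}\label{lem:fourier}
We have $Y_0\cong Y_\infty\cong X_{2,2}$. If $2u^2-u+1=0$, then $Y_u$ is singular. For every other $u\in\CC$ we have $Y_u\cong X_{a,b}$, where $a$ and $b$ are rational functions of $u$ with
\begin{equation}\label{eq:difference}
a-b=\frac{7\sqrt{-7}\;u\,(2u^2-1)}{(2u^2-u+1)^2}.
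\end{equation}
If $u=\pm1/\sqrt2$, then $a=b=-2\mp\sqrt2$.
\end{lem}

\begin{proof}
Introduce coordinates on $W$ by $z_j=\sum_{i=1}^6\zeta_7^{\,j(-2)^{i-1}}x_i$. In the sum $\sum_j z_j^3$ only the $g_7$-invariant monomials survive, and we get $f_1=21F_{2,2}$.

Put $z'_j=z_{j+1}+z_{j+2}+z_{j+4}$. Each point lies on three lines and each pair of points on one, so \eqref{eq:newton} gives $f_1(z')=3f_1-3f_1+6f_2=6f_2$. The map $z\mapsto z'$ multiplies $x_i$ by $\eta$ for odd $i$ and by $\bar\eta$ for even $i$, where
\[
\eta=\zeta_7+\zeta_7^2+\zeta_7^4=\tfrac12(-1+\sqrt{-7}),\qquad \eta+\bar\eta=-1,\qquad\eta\bar\eta=2,\qquad\eta^3=2-\eta .
\]
This map is invertible, so $Y_\infty\cong Y_0$. With $\alpha=1+u\eta$ and $\beta=1+u\bar\eta$, we also obtain
\[
\frac{f_1+3uf_2}{21}=\alpha\sum_{i\text{ odd}}x_i^2x_{i+1}+\beta\sum_{i\text{ even}}x_i^2x_{i+1}+(2+u\eta^3)x_1x_3x_5+(2+u\bar\eta^3)x_2x_4x_6 .
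\]
If $\alpha\beta=2u^2-u+1$ vanishes, a coordinate point is singular. Otherwise, multiply the odd variables by $\beta$ and the even variables by $\alpha$. The right side becomes $\alpha^2\beta^2F_{a,b}$ with
\[
a=(2+u\eta^3)\,\beta/\alpha^2,\qquad b=(2+u\bar\eta^3)\,\alpha/\beta^2 .
\]
Now
\[
\alpha^2\beta^2a=2+(6\bar\eta+\eta^3)u+6(\eta^2+\bar\eta^2)u^2+(2\bar\eta^3+12\eta)u^3+8u^4,
\]
and exchanging $\eta$ with $\bar\eta$ gives $\alpha^2\beta^2b$. The difference is $(\eta-\bar\eta)(14u^3-7u)$, which proves \eqref{eq:difference}.

Finally let $2u^2=1$ and $\theta=u\eta$. Then $u\bar\eta=\theta^{-1}$ and $u\eta^3=2\theta^3$, so
\[
a=\frac{2(1+\theta^3)(1+\theta^{-1})}{(1+\theta)^2}=2(\theta+\theta^{-1}-1)=-2u-2 .\qedhere
\]
\end{proof}

\subsection{Case $A_7$}
Let $T\cong C_2\times C_2$ be the subgroup of $L$ that fixes each point of the line $\{1,2,4\}$. Inside $A_7$ it commutes with the $3$-cycle $(124)$, and this will be enough to determine $u$. We diagonalize $T$ by writing
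\begin{gather*}
(z_1,z_2,z_4)=(w_1+4h,\ w_2+4h,\ w_3+4h),\qquad w_1+w_2+w_3=0,\\
\begin{aligned}
z_7&=-3h+y_1+y_2+y_3,&\qquad z_3&=-3h+y_1-y_2-y_3,\\
z_6&=-3h-y_1+y_2-y_3,& z_5&=-3h-y_1-y_2+y_3 .
\end{aligned}
\end{gather*}
Each nontrivial element of $T$ fixes $h$ and the $w_i$, and changes the signs of two of the $y_i$. Let $\sigma_2=w_1w_2+w_2w_3+w_3w_1$ and $\sigma_3=w_1w_2w_3$. Substituting into $f_1$ and into
\[
f_2=z_1z_2z_4+z_1(z_3z_7+z_5z_6)+z_2(z_6z_7+z_3z_5)+z_4(z_5z_7+z_3z_6),
\]
we find
\begin{align*}
f_1&=3\sigma_3-24h\sigma_2+84h^3-36h\sum y_i^2+24y_1y_2y_3,\\
f_2&=\sigma_3+4h\sigma_2+280h^3+4\sum(w_i-2h)y_i^2 .
\end{align*}
For $u\ne0,\infty$, put $\kappa=-2-3/u$ and $v_i=w_i+\kappa h$. Then $Y_u$ is defined by
\begin{equation}\label{eq:split}
\tfrac13f_1+uf_2=R+4u\sum v_iy_i^2+8y_1y_2y_3,
\end{equation}
where
\begin{equation}\label{eq:R}
R=(1+u)\sigma_3+4(u-2)h\sigma_2+28(1+10u)h^3 .
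\end{equation}
We will compare $R$ with the Hesse cubics in the $v_i$, which are
\begin{equation}\label{eq:hesse}
r(v_1^3+v_2^3+v_3^3)+s\,v_1v_2v_3=(3r+s)(\sigma_3+\kappa^3h^3)+(s-6r)\kappa h\sigma_2,\qquad r,s\in\CC.
\end{equation}

\begin{prop}\label{prop:A7unique}
Let $X$ be a smooth cubic fourfold with $\Aut^s(X)\cong A_7$. Then $X\cong X_{2,2}$, or $X\cong Y_u$ with $16u^2+12u+3=0$.
\end{prop}

\begin{proof}
Identify $\Aut^s(X)$ with the group of even permutations of the Fano plane. By Lemma \ref{lem:pencil} we may take $X=Y_u$, with $L$ acting in the standard way. By Lemma \ref{lem:fourier} we may assume $u\ne0,\infty$.

Let $g$ be a lift of the $3$-cycle $(124)$ that fixes the form \eqref{eq:split}. By Lemma \ref{lem:table}, $g$ has order $3$ and has three distinct eigenvalues. For $\gamma\in T$, the matrices $g\gamma g^{-1}$ and $\gamma$ differ by an element of $\mu_3$ and both square to $1$, so they are equal. Hence $g$ preserves the span of $h$ and the $w_i$, and it multiplies each $y_i$ by some $\lambda_i\in\mu_3$. Invariance of \eqref{eq:split} gives
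\[
\lambda_1\lambda_2\lambda_3=1,\qquad v_i\circ g=\lambda_iv_i,\qquad R\circ g=R .
\]
By the first relation, the $\lambda_i$ are all equal or all distinct. The $v_i$ and $y_i$ together span a space of dimension at least $5$. If the $\lambda_i$ were equal, $g$ would therefore have at most two distinct eigenvalues. So they are distinct.

It follows that $v_1,v_2,v_3$ are linearly independent, and that the $g$-invariant cubic monomials in them are the $v_i^3$ and $v_1v_2v_3$. Being symmetric in the $v_i$, the cubic $R$ has the form \eqref{eq:hesse}. Comparing the coefficients of $\sigma_3$ and $h^3$ gives $28(1+10u)=(1+u)\kappa^3$. After multiplication by $u^3$, this reads
\begin{equation}\label{eq:quartic}
0=28u^3(1+10u)+(1+u)(2u+3)^3=9(2u^2-u+1)(16u^2+12u+3).
\end{equation}
Since $X$ is smooth, $2u^2-u+1\ne0$ by Lemma \ref{lem:fourier}.
\end{proof}

\begin{prop}\label{prop:A7exists}
For both roots $u$ of $16u^2+12u+3$ we have $Y_u\cong X'$. The cubic $X'$ is smooth, it has $a\neq b$, and $\Aut(X')=\Aut^s(X')\cong A_7$.
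\end{prop}

\begin{proof}
The roots are $u=(\rho-1)/4$ with $\rho\in\{\omega,\omega^2\}$. Then $\kappa=6+4\rho$ and $u^2=-3\rho/16$. Take $r=-5u/9$ and $s=-4\rho u/3$. We have
\[
3r+s=\tfrac14(3+\rho)=1+u,\qquad (s-6r)\kappa=\tfrac12(3\rho-1)(6+4\rho)=\rho-9=4(u-2).
\]
Together with \eqref{eq:quartic}, this shows that \eqref{eq:R} equals \eqref{eq:hesse}. Dividing \eqref{eq:split} by $r$ gives
\[
\sum v_i^3+\frac{12}{5}\rho\,v_1v_2v_3-\frac{36}{5}\sum v_iy_i^2-\frac{72}{5u}\,y_1y_2y_3 .
\]
Put $y_i=\delta y_i'$ with $\delta^2=-5/36$. The last two coefficients become $1$ and $2\delta/u$. Since $(2\delta/u)^2=80\rho^2/27$, we can choose the sign of $\delta$ so that $2\delta/u=\frac{4\sqrt{15}}9\rho$. In the coordinates $(x_1,\dots,x_6)=(\rho v_1,v_2,v_3,\rho y_1',y_2',y_3')$ the form is $F'$.

To check smoothness, write $t_i=x_{i+3}$ for $i=1,2,3$ and $\nu=\frac{4\sqrt{15}}9$. At a singular point,
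\[
2x_it_i+\nu t_jt_k=0,\qquad 3x_i^2+\tfrac{12}5x_jx_k+t_i^2=0\qquad\text{for }\{i,j,k\}=\{1,2,3\}.
\]
If two of $t_1,t_2,t_3$ are nonzero, so is the third. If only $t_i$ is nonzero, we get in turn $x_i=0$, $x_j=x_k=0$ and $t_i=0$, a contradiction. So either all $t_i$ vanish, or none does and $t_i^2=4x_jx_k/\nu^2=\frac{27}{20}x_jx_k$. In both cases $(x_1,x_2,x_3)$ is a nonzero solution of the three equations $3x_i^2=-c\,x_jx_k$, with $c=\frac{12}5$ or $c=\frac{15}4$. Such a solution has $x_1x_2x_3\ne0$. Multiplying the three equations gives $c^3=-27$, which is false.

The matrix $\diag(1,\omega,\omega^2,1,-\omega,-\omega^2)$ defines a symplectic automorphism of $X'$ of order $6$. Neither $F_{21}$ nor $L_2(7)$ has such an element. As $X'\cong Y_u$ has an automorphism of order $7$, Proposition \ref{prop:symplectic} gives $\Aut^s(X')\cong A_7$. Finally $a\ne b$ by \eqref{eq:difference}, so $\Aut(X')=\Aut^s(X')$ by Proposition \ref{prop:full}.
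\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:normalform} we may take $X=X_{a,b}$. Put $H=\Aut^s(X)$. By Proposition \ref{prop:symplectic} and Lemma \ref{lem:pencil}, $H$ is $L_2(7)$ or $A_7$ if $X\in\calF_{L_2(7)}$, and $H=F_{21}$ otherwise. By Propositions \ref{prop:A7unique} and \ref{prop:A7exists}, $H\cong A_7$ holds for $X'$, and the only other cubic for which it can hold is $X_{2,2}$.

Suppose $a\ne b$. Then $\Aut(X)=H$ and $X\not\cong X_{2,2}$ by Proposition \ref{prop:full}. This gives cases (1), (4) and (6).

Suppose $a=b$. By Proposition \ref{prop:full}, the number $a^3$ is a complete invariant of $X$. By Lemma \ref{lem:fourier}, the members of the pencil with $a=b$ are
\[
Y_0\cong Y_\infty\cong X_{2,2},\qquad Y_{\pm1/\sqrt2}\cong X_{-2\mp\sqrt2,\,-2\mp\sqrt2}.
\]
These three cubics and $X_{0,0}$ are smooth by Lemma \ref{lem:smooth}. They are pairwise nonisomorphic, since the four values of $a$ are real and distinct. The group $S_7$ acts faithfully on $Y_0$, and $|\Aut(Y_0)|=2|\Aut^s(Y_0)|\le5040$. This gives case (7). The cubics $Y_{\pm1/\sqrt2}=Z(f_1\pm\frac{3\sqrt2}2f_2)$ are isomorphic to neither $X_{2,2}$ nor $X'$, so they have $H\cong L_2(7)$ and give case (5). Every other smooth $X_{a,a}$ has $H=F_{21}$. By Proposition \ref{prop:full}, it falls under case (3) if $a=0$ and under case (2) if $a\ne0$.

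It remains to check the dimensions. Since $Y_0$ is smooth, all but finitely many $Y_u$ are smooth. The rational map $u\mapsto(a,b)$ is nonconstant by \eqref{eq:difference}. So $\calF_{L_2(7)}$ is an irreducible curve on the irreducible surface $\calF_{F_{21}}=C_6\backslash U$. By Lemma \ref{lem:smooth}, the line $a=b$ gives a second curve. Case (4) holds on the first curve and case (2) on the second, each with four points removed. Case (1) holds off the two curves.
\end{proof}

\end{document}
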